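\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title{Gap theorems for the cotangent sheaf of a klt variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greb, Kebekus and Peternell proved that a projective klt $n$-fold whose cotangent sheaf is semistable with vanishing discriminant is a torus quotient. Their hypothesis says that $\Omega\tw{-tK_X}$ is nef on a complete intersection surface, for $t=1/n$. We obtain the same conclusion for $1/(n+1)<t\le 1/n$ and classify the varieties that appear at $t=1/(n+1)$. For quotient singularities we find the whole range of $t$. Using abundance, we show there that it suffices to bound one Harder--Narasimhan slope along curves, with optimal constant $2/(n+1)$. For $n\ge3$ we also remove the semistability assumption.
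\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Varieties with projectively flat cotangent sheaf}

Let $X$ be a complex projective klt variety of dimension $n\ge2$, and write $\widehat\Delta(X)=2n\,\widehat c_2(X)-(n-1)\,\widehat c_1(X)^2$. Call $X$ \emph{quasi-Abelian} if an Abelian variety is a quasi-\'etale cover of $X$. The following theorem extends a result of Jahnke and Radloff for manifolds \cite{JR13}.

\begin{thm}[{\cite[Thm.~1.2]{GKP21}}]\label{thm:GKP}
If $\Omega^{[1]}_X$ is semistable for an ample divisor $H$ and $\widehat\Delta(X)\cdot H^{n-2}=0$, then $X$ is quasi-Abelian.
\end{thm}

We ask how close other varieties can come to these hypotheses. In terms of Chern numbers there is no gap. The tangent sheaf of $\bP(1,b,b+1)$ is semistable by the Euler sequence, and $\widehat c_1^{\,2}/\widehat c_2=(2b+2)^2/(b^2+3b+1)$ tends to the extremal value $4$.

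A gap does appear in terms of positivity. The open set $X^\circ\subseteq X$ where $X$ has quotient singularities has complement of codimension at least three. It carries orbifold tangent and cotangent bundles $T$ and $\Omega$. A \emph{test surface} is a complete surface $S\subseteq X^\circ$ cut out by $n-2$ members of an ample linear system $|H|$. The hypotheses of Theorem~\ref{thm:GKP} hold if and only if the $\bQ$-twisted bundle $\Omega\tw{-\frac1nK_X}$ is nef on a test surface for a multiple of $H$; see Section~\ref{ssec:surf} and Fact~\ref{fact:Simpson}.

\subsection{Main result of this paper}

A \emph{Kuga variety} is the total space of a smooth projective family $f:X\to B$ of Abelian varieties over a compact curve of genus at least two, with $2\deg f_*\Omega^1_{X/B}=(n-1)\deg K_B$. These families are described in \cite{VZ04}.

\begin{thm}[Gap theorem for klt varieties]\label{thm:main}
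Let $X$ be a projective klt variety of dimension $n\ge2$, let $S$ be a test surface, and let $t\in\bQ$. Consider the condition
\begin{equation}\tag{$*_t$}
\Omega\tw{-tK_X}\text{ is nef on }S,\quad\text{or}\quad T\tw{tK_X}\text{ is nef on }S.
\end{equation}
\begin{enumerate}
\item For $\frac1{n+1}<t\le\frac1n$, it holds if and only if $X$ is quasi-Abelian.
\item For $t=\frac1{n+1}$, it holds if and only if $X$ has a quasi-\'etale cover that is an Abelian variety, $\bP^n$, a smooth compact ball quotient or a Kuga variety.
\end{enumerate}
\end{thm}

The case $t=1/n$ is Theorem~\ref{thm:GKP}, which our proof does not use.

\subsection{The top slope along curves}

Assume that $X$ has quotient singularities. For a curve $C$ mapping to the orbifold $X$, put
\[
\lambda(C)=\begin{cases}\mu_{\max}(\Omega|_C)&\text{if }K_X\cdot C\ge0,\\ \mu_{\max}(T|_C)&\text{if }K_X\cdot C<0.\end{cases}
\]
Then $\lambda(C)\ge\frac1n|K_X\cdot C|$, with equality exactly when $\Omega|_C$ is semistable. Under the hypotheses of Theorem~\ref{thm:GKP}, the singularities are quotient singularities and equality holds for every curve, by Lemma~\ref{lem:filt}. Almost twice as much can be allowed, with no condition on the size or the sign of the other slopes.

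\begin{thm}[Gap theorem for the top slope]\label{thm:top}
Let $X$ be a projective variety of dimension $n\ge2$ with quotient singularities. If there is a number $t<\frac2{n+1}$ with $\lambda(C)\le t\,|K_X\cdot C|$ for all curves $C$, then $X$ is quasi-Abelian.
\end{thm}

The constant is optimal, since projective spaces, ball quotients and Kuga varieties satisfy the inequality with $t=\frac2{n+1}$. The proof of Theorem~\ref{thm:top} uses the abundance theorem of the recent preprint \cite{Ope26}. Without it, we prove that $K_X$ is nef and not big, and that $X$ is quasi-Abelian if $K_X$ is semiample. No other result of this paper depends on \cite{Ope26}.

\begin{thm}[The whole range of twists]\label{thm:range}
Let $X$ be a projective variety of dimension $n\ge2$ with quotient singularities.
\begin{enumerate}
\item For $\frac1{n+1}<t<\frac2{n+1}$, the bundle $\Omega\tw{-tK_X}$ is nef if and only if $X$ is quasi-Abelian.
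\item For $t=\frac2{n+1}$, it is nef if and only if $X$ is quasi-Abelian or a quasi-\'etale quotient of $\bP^n$.
\end{enumerate}
\end{thm}

Ball quotients and $\bP^n$ show that (1) fails for every other $t$. Remark~\ref{rem:klt} gives versions for arbitrary klt singularities.

\subsection{Dropping semistability}

Let $r_i$ and $\mu_i$ be the ranks and slopes of the Harder--Narasimhan quotients of $\Omega_X^{[1]}$ with respect to $H$. The inequality below is standard, cf.~\cite{Lan04}. We determine its equality case.

\begin{thm}[Characterisation without stability]\label{thm:free}
Let $X$ be a projective klt variety of dimension $n\ge3$, and let $H$ be ample. Then
\[
H^n\cdot\bigl(\widehat\Delta(X)\cdot H^{n-2}\bigr)+\sum_{i<j}r_ir_j(\mu_i-\mu_j)^2\ge0,
\]
and equality holds if and only if $X$ is quasi-Abelian.
\end{thm}

For $n=2$, equality also holds on $\bP^1\times B$, where $B$ has genus at least two and $H=K_B-K_{\bP^1}$.

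\subsection{Strategy of proof and earlier work}

Theorem~\ref{thm:main} is proved on the test surface. We compare the positivity of a Segre class with Bogomolov's inequality, for Simpson's Higgs bundle $\Omega\oplus\cO$ \cite{Sim88} or for quotients of the canonical extension \cite{GKP22}. Theorems~\ref{thm:top} and~\ref{thm:range} rest on the identities
\[
E\otimes\det E=\Lambda^{n-1}T\quad\text{and}\quad E^*\otimes\det E^*=\Omega^{n-1},\qquad\text{for }E=\Omega\tw{-\tfrac2{n+1}K_X}.
\]
If $E$ or $E^*$ were ample, a vanishing theorem would kill the K\"ahler class or the identity of $\Omega^{n-1}$, respectively. Intermediate Kodaira dimension needs an Arakelov inequality in addition.

The idea of excluding extremal rays through $R^1\varphi_*\Omega_X^{[1]}$ comes from \cite{GKP21}. Our treatment of filtrations follows \cite{IM22,IMM24}. The list in Theorem~\ref{thm:main}(2) is Jahnke and Radloff's list of manifolds with a projective structure \cite{JR15}. For smooth surfaces, the twist $\Omega\tw{-K_X/3}$ is related to the Miyaoka--Yau equality in \cite{BCG23}. Druel studies exact projective flatness for pairs and foliations \cite{Dru21,Dru26}, and \cite{IMM24,Mul26} treat other Chern class equalities.

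Two questions are left open. We do not classify the boundary case $t=\frac2{n+1}$ of Theorem~\ref{thm:top} when $K_X$ is nef, and we do not extend that theorem beyond quotient singularities.

\section{Conventions, notation and standard facts}

\subsection{Global conventions}

We work over $\mathbb C$, and $\bP(E)$ parametrises quotients. A variety $X$ with quotient singularities is the coarse space of a smooth Deligne--Mumford stack $\cX$, isomorphic to $X$ in codimension one. Orbifold bundles are bundles on $\cX$. A \emph{curve} is a non-constant morphism from a smooth projective curve to $\cX$.

A twisted bundle $E\tw D$ is \emph{nef} if $\mu_{\min}(E|_C)+D\cdot C\ge0$ for all curves. It is \emph{numerically flat} if it is nef and $c_1\equiv0$. We often omit pull-backs from the notation. For $E$ of rank $r$ on a smooth surface, the discriminant $\Delta=2rc_2-(r-1)c_1^2$ is invariant under twisting. The top self-intersection of the tautological class is
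\begin{equation}\label{eq:segre}
s_2(E)=\bigl((r+1)c_1(E)^2-\Delta(E)\bigr)/2r.
\end{equation}

\subsection{Restriction to surfaces}\label{ssec:surf}

Nefness passes from one fibre of a proper family to the very general fibre \cite[Prop.~1.4.14]{Laz04}. This applies to orbifold bundles, whose tautological classes are $\bQ$-Cartier on the coarse spaces. A test surface for $H$ is also the support of a complete intersection of members of $|kH|$. We may therefore replace $H$ by a large multiple and take $S$ very general.

By \cite{KV04}, the orbifold $S$ has a finite flat cover by a smooth projective surface $\Sigma$. Write $\cE$, $\cT$ and $K$ for the pull-backs of $\Omega$, $T$ and $K_X$ to $\Sigma$. We use the following properties.
\begin{itemize}
\item Chern numbers on $\Sigma$ are a fixed positive multiple of the products of $\bQ$-Chern classes with $H^{n-2}$.
\item For any finite list of sheaves on $X$, the Harder--Narasimhan filtrations for $H$ pull back to those on $\Sigma$ \cite{Fle84}.
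\item The differential $\phi:\cE\to\Omega^1_\Sigma$ is generically surjective, with kernel $\cO(-H)^{\oplus(n-2)}$.
\item If $K\equiv0$, then $K_X\equiv0$, by the Hodge index theorem.
\end{itemize}

\subsection{Flatness and uniformisation}

\begin{fact}[{\cite{Sim88}, \cite[Thm.~2]{Sim92}}]\label{fact:Simpson}
An $H$-semistable torsion-free Higgs sheaf $E$ of rank $r$ on a projective $n$-manifold satisfies $\Delta(E)\cdot H^{n-2}\ge0$. In case of equality, its Jordan--H\"older factors are locally free, have the same class $c_1/\mathrm{rank}$, and carry metrics whose Hitchin--Simpson connection is projectively flat. If moreover the Higgs field is zero, then $E\tw{-c_1(E)/r}$ is numerically flat.
\end{fact}

On a surface and with zero Higgs field, $H$ may be nef and big. This follows from the Hodge index theorem and openness of stability.

Every klt variety has a Galois quasi-\'etale cover that is \emph{maximally quasi-\'etale}, meaning $\widehat\pi_1(X_{\rm reg})=\widehat\pi_1(X)$ \cite{GKP16}. A klt space with locally free tangent sheaf is smooth, by the known case of the Lipman--Zariski conjecture \cite{GKKP11}, \cite[Sect.~4.3]{GKP21}.

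\begin{fact}\label{fact:flat}
Let $X$ be projective, klt and maximally quasi-\'etale. Let $G$ be an $H$-semistable reflexive Higgs sheaf with $\widehat\Delta(G)\cdot H^{n-2}=0$. Then $\End G$ is locally free \cite{GKPT20}, \cite[Prop.~2.10]{IMM24}. If the Higgs field is zero, then $\End G$ is numerically flat and $G|_{X_{\rm reg}}$ is projectively flat \cite{GKP22}. If in addition $c_1(G)\equiv0$, then $G$ is locally free and flat \cite[Thm.~1.4]{LT18}.
\end{fact}

The \emph{canonical extension} is the locally split extension $0\to\cO_X\to V\to T_X\to0$ with class $c_1(X)$.

\begin{fact}\label{fact:unif}
Let $X$ be projective and klt.
\begin{enumerate}
\item If $K_X\equiv0$ and $\widehat c_2(X)\cdot H^{n-2}=0$, then $X$ is quasi-Abelian \cite[Thm.~1.2]{LT18}.
\item If $-K_X$ is nef and $V$ is $H$-semistable with $\widehat\Delta(V)\cdot H^{n-2}=0$, then $X$ is quasi-Abelian or a quasi-\'etale quotient of $\bP^n$ \cite{GKP22}.
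\end{enumerate}
\end{fact}

\subsection{Foliations}

\begin{fact}[{\cite{BM16,CP19}}]\label{fact:fol}
A foliation on a $\bQ$-factorial projective variety whose minimal slope is positive for some movable curve class has algebraic, rationally connected general leaves.
\end{fact}

Recall that a divisor which is not pseudo-effective is negative on a covering family of curves \cite{BDPP13}.

\section{Filtrations with projectively flat quotients}

Let $0=T_0\subset\dots\subset T_k=T$ be the Harder--Narasimhan filtration of the tangent sheaf of a projective klt variety $X$. Put $G_i=T_i/T_{i-1}$, of rank $r_i$, with quotients taken on the orbifold $X^\circ$.

\begin{lem}\label{lem:filt}
Assume that on $\Sigma$ each $G_i$ is locally free and $G_i\tw{-D_i}$ is numerically flat, for $\bQ$-Cartier $\bQ$-divisors $D_i$ on $X$. Then $X$ has quotient singularities, the $T_i$ are subbundles on $\cX$, and each $G_i\tw{-D_i}$ is numerically flat on $\cX$.
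\end{lem}

\begin{proof}
The surface $S$ meets every subvariety of codimension two. Hence the $T_i$ are orbifold subbundles outside a closed set $Z\supseteq X\setminus X^\circ$ of codimension at least three. The reflexive sheaves $G_i^{**}$ on $X$ are semistable with vanishing discriminant. We may assume that $X$ is maximally quasi-\'etale.

As $c_1(G_i)-r_iD_i$ is numerically trivial on $\Sigma$, the sheaf $\det G_i$ is $\bQ$-Cartier and numerically equivalent to $r_iD_i$ \cite[Lem.~2.5]{IMM24}. By \cite[Lem.~2.12]{IMM24}, every point then has a Stein neighbourhood with a finite quasi-\'etale Galois cover $U$ on which all $G_i^{**}$ become free.

Let $U'\subseteq U$ be the complement of the preimage of $Z$. The isotropy groups of the orbifold $U'$ act trivially on the fibres of all $G_i$, hence on the tangent spaces. So $U'$ is smooth, and its tangent bundle is an iterated extension of trivial bundles. The space $U$ is klt, hence Cohen--Macaulay, so $H^1(U',\cO)=0$. The extensions therefore split, $T_U$ is free, and $U$ is smooth. Finally, $\End G_i$ is numerically flat by Fact~\ref{fact:flat}, so $G_i$ is semistable on every curve.
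\end{proof}

\section{Varieties that are not minimal}

In this section $X$ is projective of dimension $n\ge2$, with quotient singularities. Let $p:\cP=\bP(\Omega)\to\cX$ be the projection and $\xi$ the tautological class. The coarse space $P$ is klt and isomorphic to $\cP$ in codimension one. Put $L=-\frac2{n+1}K_X$ and $M=\xi+L$. Since $K_P=-n\xi+2K_X$, we have
\begin{equation}\label{eq:adj}
\xi=K_P+(n+1)M.
\end{equation}

\subsection{Extremal rays}

\begin{prop}\label{prop:ray}
Let $\varphi:X\to Y$ contract a $K_X$-negative extremal ray. Assume that $\lambda(C)\le t\,|K_X\cdot C|$ for all contracted curves, where $t\le\frac2{n+1}$. Then $t=\frac2{n+1}$, the variety $Y$ is a point, and $M$ is not big.
\end{prop}

\begin{proof}
The assumption says that $\xi-tK_X$ is nef over $Y$, and therefore so is $M$. Suppose that $M$ is big over $Y$. Relative Kawamata--Viehweg vanishing \cite[1-2-5, 1-2-6]{KMM87} and \eqref{eq:adj} give $R^1(\varphi p)_*\cO_P(\xi)=0$. Thus $R^1\varphi_*\Omega_X^{[1]}=0$. This is impossible, because $c_1(H)\in H^1(\cX,\Omega)$ has non-zero image in $H^1(C,\Omega^1_C)$ for every contracted curve $C$. So $M$ is not big over $Y$.

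If $t<\frac2{n+1}$, then $M$ is ample over $Y$. If $\varphi$ is birational, then $M$ is big over $Y$. If $0<\dim Y<n$, then forms pulled back from $Y$ make $\xi$ effective on the general fibre of $\varphi p$, and $M=(1-\varepsilon)\xi+(\varepsilon\xi+L)$ is big there. All three cases are thus excluded.
\end{proof}

\subsection{The boundary case}

\begin{prop}\label{prop:Pn}
If $M$ is nef and $K_X$ is not nef, then $X$ is a quasi-\'etale quotient of $\bP^n$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:ray}, $X$ is Fano of Picard number one and $M$ is not big. The divisor $-K_P=nM+L$ is ample, so $M$ is semiample by the basepoint-free theorem. Choose a smooth semipositive form $\Theta$ on $\cP$ in the class $M$. Choose orbifold K\"ahler forms $\omega_X$ on $\cX$ and $\omega$ on $\cP$, in the classes $L$ and $M+L$.

\emph{A foliation on $\cP$.} View $[\omega_X]$ as an element of
\[
H^1(\cX,\Omega)=H^1\bigl(\cP,K_\cP+(n+1)M\bigr).
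\]
The Bochner--Kodaira identity holds on compact K\"ahler orbifolds as on manifolds. It shows that the harmonic representative is $\omega\wedge u$, where $u$ is a holomorphic twisted form of degree $\dim\cP-1$ with $\Theta\wedge u=0$; cf.~\cite{Tak97}. Equivalently, $u$ is a morphism $\cO(-\xi)\to T_\cP$ with image in the kernel of $\Theta$.

The composition $dp\circ u$ is an element $A$ of $H^0(\cP,p^*T\otimes\cO(\xi))=H^0(\cX,\End T)$. Up to sign,
\[
[\omega_X]=[\omega\wedge u]=[p^*\omega_X\wedge u]=A^t[\omega_X].
\]
Taking $n$-th powers gives $\det A\ne0$. Hence $u$ defines a regular foliation of rank one, with canonical class $\xi$.

\emph{Its leaves.} Since $M$ is not big, $\xi$ is not pseudo-effective. By Fact~\ref{fact:fol}, the general leaf $C$ is a rational curve. Distinct leaves are disjoint, so $C$ avoids any given subset of codimension two. In particular, $C\cong\bP^1$ lies over $X_{\rm reg}$. From $\xi\cdot C=-2$ and $M\cdot C=0$ we get $-K_X\cdot C=n+1$.

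Let $x\in X$ be general. As $A$ is invertible, the images of the leaves meeting $p^{-1}(x)$ pass through $x$ in every tangent direction. They therefore sweep out $X$, and $T|_C$ is ample. Thus $T|_C\cong\cO(2)\oplus\cO(1)^{\oplus(n-1)}$. The tautological subbundle $\cO(-\xi)|_C$ and its image under $A$ both have degree two, so they coincide. Hence $A$ preserves a general line and is a scalar.

\emph{Conclusion.} After rescaling, $u$ has the local form $\sum v_i\partial_{x_i}-\sum\Gamma^i_{jk}(x)v_jv_k\partial_{v_i}$, modulo the Euler field. This is a holomorphic projective connection. The Chern form computation of \cite{KO80} is local and gives $2(n+1)\widehat c_2=n\widehat c_1^{\,2}$. In other words, $\widehat\Delta(V)\cdot H^{n-2}=0$.

The canonical extension does not split on $C$, so $V|_C\cong\cO(1)^{\oplus(n+1)}$. Since $X$ is $\bQ$-factorial of Picard number one, $V$ is semistable. Now apply Fact~\ref{fact:unif}(2).
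\end{proof}

\section{A vanishing theorem and an Arakelov inequality}

The first lemma uses Le Potier's method; see \cite{Man97} for many results of this kind.

\begin{lem}\label{lem:van}
Let $W$ be a projective manifold of dimension $m\ge1$. Let $E$ be a bundle of rank $r\ge1$ with $E\tw L$ nef, for a $\bQ$-divisor $L$. Let $N$ be a line bundle such that $B=N-\det E-(r+1)L$ is big. Then $\Hom(E\otimes N,\Omega_W^{m-1})=0$.
\end{lem}

\begin{proof}
A non-zero morphism stays non-zero on smooth generically finite covers. After a blow-up and a Kawamata cover, $B$ is the sum of an ample $\bQ$-divisor and an effective integral divisor $D$. Replacing $N$ by $N-D$, we may assume that $B$ is ample.

Let $q:R=\bP(E)\to W$ be the projection and $\zeta$ the tautological class. The line bundle
\[
\Lambda=(r+1)\zeta+N-\det E=(r+1)(\zeta+L)+B
\]
is ample. The only non-zero direct image of $\Lambda^{-1}$ is $R^{r-1}q_*\Lambda^{-1}=(E\otimes N)^*$.

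The bundle $\Omega_R^{m-1}/q^*\Omega_W^{m-1}$ is filtered with quotients $q^*\Omega_W^{m-1-j}\otimes\Omega^j_{R/W}$. By Bott's formula, their twists by $\Lambda^{-1}$ have no direct images in degree less than $r-1$. We obtain an injection
\[
\Hom(E\otimes N,\Omega_W^{m-1})=H^{r-1}(R,q^*\Omega_W^{m-1}\otimes\Lambda^{-1})\hookrightarrow H^{r-1}(R,\Omega_R^{m-1}\otimes\Lambda^{-1}).
\]
The last group vanishes by the Akizuki--Nakano theorem, because $(r-1)+(m-1)<\dim R$.
\end{proof}

The second lemma is a variant of the Arakelov inequality of Viehweg and Zuo \cite{VZ07}.

\begin{lem}\label{lem:arak}
Let $\bE$ be the Hodge bundle, of rank $g$, of a polarised real variation of Hodge structure of weight one on an orbifold. Let $C$ be a curve with $\mu_{\min}(T|_C)\ge-\ell$, where $\ell\ge0$. Then $\deg\bE|_C\le g\ell/2$. In case of equality, $\bE|_C$ is semistable.
\end{lem}

\begin{proof}
Work on $C$. Let $\nu_1,\dots,\nu_g$ be the slopes of $\bE$, with multiplicity, and let $\bE^{\ge s}$ be the part of slope at least $s$. The Higgs field $\bE\otimes T\to\bE^*$ maps $\bE^{\ge s}\otimes T$ into $(\bE^*)^{\ge s-\ell}$. So $\bE^{\ge s}\oplus(\bE^*)^{\ge s-\ell}$ is a Higgs subbundle, and its degree $d(s)$ is non-positive \cite{Sim88}. We have $d(s)=0$ for $|s|\gg0$, and
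\[
0\ge\int_{\mathbb R}d(s)\,ds=2\sum\nu_i^2-\ell\sum\nu_i.
\]
Both claims follow from the Cauchy--Schwarz inequality.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Put $h=\frac1{n+1}K_X$.

\subsection*{Step 1: The examples}

Nefness of orbifold bundles can be tested on quasi-\'etale covers, so quasi-Abelian varieties satisfy $(*_t)$ for all $t$. On $\bP^n$, the bundle $T\tw h=T(-1)$ is nef. On a ball quotient, the invariant metric makes $\Omega\tw{-h}$ Griffiths semipositive. On a Kuga variety we have $f^*K_B\equiv2h$, and $\Omega_{X/B}\tw{-h}$ is numerically flat by Lemma~\ref{lem:arak}. So $\Omega\tw{-h}$ is nef.

Taking $(n-1)$-st exterior powers shows that these varieties also satisfy $\lambda(C)\le\frac2{n+1}|K_X\cdot C|$.

\subsection*{Step 2: Simplification}

Assume $(*_t)$ with $\frac1{n+1}\le t\le\frac1n$, and choose $\Sigma$ as in Section~\ref{ssec:surf}. If $K\equiv0$, then $\cE$ is numerically flat and $X$ is quasi-Abelian by Fact~\ref{fact:unif}(1). Assume from now on that $K\not\equiv0$. We claim that one of the following holds.
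\begin{itemize}
\item[(I)] $K$ and $\cE\tw{-tK}$ are nef.
\item[(II)] $-K$ and $\cT\tw{tK}$ are nef.
\end{itemize}
For $t<\frac1n$, take determinants. For $t=\frac1n$, the bundle $\cT\tw{K/n}$ is numerically flat. By Lemma~\ref{lem:filt}, $X$ has quotient singularities and $T$ is semistable on every curve. Since $\frac1n<\frac2{n+1}$, Proposition~\ref{prop:ray} shows that $K_X$ is nef, and (I) holds.

\subsection*{Step 3: The value of $t$ in Case (I)}

Equip $\cE\oplus\cO$ with the Higgs field $\theta(e,a)=(0,\phi(e))$. A saturated invariant subsheaf either contains $\cO$ or lies in $\ker\phi\oplus\cO$. In the second case its slope is at most zero, while $\cE\oplus\cO$ has slope $h\cdot H>0$. In the first case the quotient is a quotient of $\cE$, so its slope is at least $tK\cdot H\ge h\cdot H$. Thus $\cE\oplus\cO$ is semistable, and it is stable if $t>\frac1{n+1}$.

Nefness and \eqref{eq:segre} give $\Delta(\cE)\le(n+1)(1-nt)^2K^2$. With Fact~\ref{fact:Simpson},
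\begin{equation}\label{eq:sand}
0\le n\Delta(\cE\oplus\cO)=(n+1)\Delta(\cE)-K^2\le\bigl((n+1)^2(1-nt)^2-1\bigr)K^2\le0.
\end{equation}

Suppose that $t>\frac1{n+1}$. Then \eqref{eq:sand} forces $K^2=0$. The stable Higgs bundle $\cE\oplus\cO$ has a metric with projectively flat Hitchin--Simpson connection, and the two summands are orthogonal \cite[Sect.~8]{Sim88}. The curvature equation on the summand $\cO$ shows that $h$ is represented by the form $\frac i{2\pi}\,\phi\wedge\phi^*$. This form is semipositive, and it is positive definite wherever $\phi$ is surjective. So $K^2>0$, a contradiction. Hence $t=\frac1{n+1}$.

\subsection*{Step 4: Classification in Case (I)}

All torsion-free quotients of $\Omega_X^{[1]}$ have slope at least $h\cdot H^{n-1}$. So the Higgs sheaf $\Omega_X^{[1]}\oplus\cO_X$ is semistable, and its discriminant vanishes by \eqref{eq:sand}. Pass to a maximally quasi-\'etale cover. The sheaf $\Omega_X^{[1]}$ is a direct summand of $\End(\Omega_X^{[1]}\oplus\cO_X)$. It is locally free by Fact~\ref{fact:flat}, so $X$ is smooth.

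Every non-zero saturated Higgs subsheaf of $\Omega\oplus\cO$ contains $\cO$. The first step of a Jordan--H\"older filtration is therefore $F\oplus\cO$, with $F\subseteq\Omega$ of some rank $m\ge1$. By Fact~\ref{fact:Simpson}, $F$ is a subbundle with $c_1(F)\equiv(m+1)h$, and $(\Omega/F)\tw{-h}$ is numerically flat.

By \cite[Sects.~8--9]{Sim88}, the stable system of Hodge bundles $F\oplus\cO$ yields a representation $\rho:\pi_1(X)\to\mathrm{PU}(m,1)$. It also yields an equivariant submersion $\pi$ from the universal cover of $X$ to the ball $\mathbb B^m$, with $\pi^*\Omega_{\mathbb B^m}=F$. It follows that $h$ is represented by the pull-back of an invariant K\"ahler form, that $\Omega$ is nef, and that $K_X$ has numerical dimension $m$. If $m=n$, then $\pi$ is a local isometry of complete manifolds and $X$ is a ball quotient. Assume that $m<n$.

We show that $K_X$ is semiample. On every finite \'etale cover, $F\oplus\cO$ stays polystable and indecomposable, so $\rho$ stays irreducible. After such a cover, the image of $\rho$ is torsion-free and its Zariski closure in $\mathrm{PGL}_{m+1}(\mathbb C)$ is connected and irreducible, hence semisimple. By \cite[Thm.~1]{CCE15}, the Shafarevich morphism of $\rho$ then has a base of general type. On a general fibre $\rho$ is trivial, so $\pi$ is constant and $K_X$ is numerically trivial there. A minimal variety fibred in good minimal models over a base of general type has semiample canonical class \cite[Prop.~2.9]{GKP21}.

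Since $\Omega$ is nef and $K_X$ is semiample, H\"oring's theorem \cite{Hor13} applies. After a further \'etale cover, the Iitaka fibration $f:X\to B$ is a smooth family of Abelian varieties over a manifold with ample canonical class. We have $\dim B=m$. The fibres are $h$-trivial, so $F=f^*\Omega_B$ and $\Omega/F=f^*\bE$, where $\bE=f_*\Omega^1_{X/B}$.

The bundle $\bE\oplus\bE^*$ is topologically flat. Hence
\[
0=2\,\mathrm{ch}_2(\Omega/F)=(n-m)h^2,
\]
and $m=1$. Then $f^*K_B\equiv2h$ and $f^*c_1(\bE)\equiv(n-1)h$, so $X$ is a Kuga variety.

\subsection*{Step 5: In Case (II), we have $K^2>0$}

Put $L=-tK$ and suppose that $L^2=0$. The nef bundle $\cT\tw{-L}$ satisfies $0\le c_2\le c_1^2=0$, so $\mathrm{ch}_2(\cT)=0$.

Take the Harder--Narasimhan filtration of $\cT$ for $L+\varepsilon H$. Each step $F$ has positive degree, and $c_1(\cT/F)$ is pseudo-effective because $\cT$ is nef. Therefore
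\[
-\varepsilon\,c_1(\cT)\cdot H<c_1(F)\cdot L\le0.
\]
As $c_1(F)\cdot L\in t\mathbb Z$, it vanishes for small $\varepsilon$. By the Hodge index theorem, the graded pieces $G_i$ satisfy $c_1(G_i)^2\le0$. Now
\[
0=2\,\mathrm{ch}_2(\cT)=\sum\bigl(c_1(G_i)^2-\Delta(G_i)\bigr)/r_i
\]
gives $\Delta(G_i)=0$ and $c_1(G_i)\equiv-r_ia_iK$, with rational numbers $a_1>\dots>a_k\ge t$. By Fact~\ref{fact:Simpson}, each $G_i\tw{a_iK}$ is locally free and numerically flat. In particular, this filtration is also the Harder--Narasimhan filtration for $H$.

By Lemma~\ref{lem:filt}, $X$ has quotient singularities and the slopes of $T$ on any curve $C$ are the numbers $-a_iK_X\cdot C$. Since $\sum r_ia_i=1$, we have $a_1\le1-(n-1)t\le\frac2{n+1}$. The divisor $K_X$ is not nef, so Proposition~\ref{prop:ray} shows that $-K_X$ is ample. This contradicts $L^2=0$.

\subsection*{Step 6: End of proof in Case (II)}

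Now $L$ is nef and big. Pull the canonical extension $V$ back to $\Sigma$, and let $s$ be its distinguished section. The extension does not split on any blow-up of $\Sigma$, because its class maps to $c_1(-K)\neq0$ in $H^1(\Omega^1)$.

Let $Q$ be a locally free quotient of $V$ on such a blow-up, of rank $r$, in which $s$ has non-zero image. Put $d=c_1(Q)-rL$. On $\bP(Q)$, the section $s$ cuts out a divisor in the tautological class $\zeta$. This divisor lies in $\bP(\cT)$, so $\zeta-L$ is nef on it. The inequalities $(\zeta-L)^r\zeta\ge0$ and $(\zeta-L)^{r-1}\zeta L\ge0$ read
\begin{equation}\label{eq:Q}
s_2(Q\tw{-L})\ge-d\cdot L\qquad\text{and}\qquad-d\cdot L\le L^2.
\end{equation}

We claim that $\mu_{\min,L}(V)\ge L^2$. If not, let $Q$ be the last Harder--Narasimhan quotient of $V$, made locally free by blowing up. Then $d\cdot L<0$. So $Q$ is not a quotient of $\cT$, and \eqref{eq:Q} applies. Using \eqref{eq:segre}, Bogomolov's inequality and the Hodge index theorem, we find
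\[
0<-d\cdot L\le\frac{r+1}{2r}\,d^2\le\frac{r+1}{2r}\,\frac{(d\cdot L)^2}{L^2}\le\frac{r+1}{2r}\,(-d\cdot L).
\]
Thus $r=1$ and equality holds throughout, which gives $d\equiv-L$. Then $Q$ is a numerically trivial line bundle, and $s$ trivialises it. This splits the extension, a contradiction.

The slope of $V$ is $L^2/(t(n+1))$. The claim therefore gives $t=\frac1{n+1}$ and shows that $V$ is $L$-semistable. Applying \eqref{eq:Q} to $Q=V$, where $d=0$, yields $\Delta(V)\le0$. By Fact~\ref{fact:Simpson}, $V\tw{-L}$ is numerically flat on $\Sigma$. So on $X$, the sheaf $V$ is $H$-semistable with vanishing discriminant.

On a maximally quasi-\'etale cover, $\End V$ is locally free and numerically flat by Fact~\ref{fact:flat}. Evaluation at $s$ is a locally split surjection $\End V\to V$. Hence $V$ is a nef vector bundle there, and $-K_X$ is nef. By Fact~\ref{fact:unif}(2), $X$ is a quasi-\'etale quotient of $\bP^n$. \qed

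\section{Proof of Theorem~\ref{thm:top}}

\subsection*{Step 1: The Iitaka fibration}

We may take $t$ positive and rational. By Proposition~\ref{prop:ray}, $K_X$ is nef. With $L=tK_X$, the hypothesis now says that $T\tw L$ is nef. If $K_X\equiv0$, then $T$ is numerically flat and Fact~\ref{fact:unif}(1) ends the proof. We assume that $K_X\not\equiv0$ and derive a contradiction.

A nef canonical divisor on a projective klt variety is semiample \cite{Ope26}. If $K_X$ is big, this is the basepoint-free theorem. Let $f:X\to Y$ be the Iitaka fibration, $m=\dim Y\ge1$ and $g=n-m$. Let $\cF\subseteq T$ be the saturated relative tangent sheaf on $\cX$. In Steps 2 and 3 we show that
\begin{equation}\label{eq:arak}
gL-2K_\cF\ \text{ is nef}.
\end{equation}
This is trivial for $g=0$, so assume there that $g>0$.

\subsection*{Step 2: The fibres do not degenerate in codimension one}

On a curve contracted by $f$, the bundle $T$ is nef of degree zero. All tensor bundles are therefore semistable of degree zero on it.

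We claim that the vanishing order of a holomorphic $j$-form on $f^{-1}(U)\subseteq\cX$ is constant along each fibre. Let $C$ be a contracted curve and $k$ the order at its general point. The $k$-jet of the form is a non-zero section of $(\operatorname{Sym}^k\Omega\otimes\Omega^j)|_C$. By semistability it has no zeros, so the order is $k$ all along $C$. Fibres are connected by chains of curves, which proves the claim.

Vanishing orders are additive and upper semicontinuous. So the order of every factor of such a form is constant along fibres as well. We use this twice.

First, take functions pulled back from $Y$. We find that every prime divisor of $X$ which does not dominate $Y$ is a union of fibres. Its image is a divisor: otherwise it would be strictly contained in a prime divisor dominating a divisor of $Y$. Hence subsets of codimension at least two in $Y$ have preimages of codimension at least two.

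Second, take $f^*(dy_1\wedge\dots\wedge dy_m)$ over $Y_{\rm reg}$ and divide by its divisorial zeros. We find that the singular set of $\cF$ is a union of fibres there. Its image thus has codimension at least two.

Consequently, there is an open set $Y'\subseteq Y$ over which $\cF$ is regular and $f$ is equidimensional, and such that $\cX'=f^{-1}(Y')$ has complement of codimension at least two.

\subsection*{Step 3: A variation of Hodge structure}

A general fibre has trivial normal bundle, so its tangent bundle is numerically flat. By Fact~\ref{fact:unif}(1), it is an \'etale quotient of an Abelian variety, as an orbifold.

Every fibre in $\cX'$ is a single compact leaf. Its holonomy is finite, because it acts over $Y$ on a transversal which is finite over $Y$. On the holonomy cover of a neighbourhood of the leaf, the local first integrals glue to a proper submersion of orbifolds onto a polydisc. This submersion is differentiably trivial. A further finite \'etale cover turns it into a smooth family of Abelian varieties.

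Pull the first real cohomology of these families back to their total spaces, and polarise it by an ample class of $X$. Isogenies induce isomorphisms of real Hodge structures. The local pieces therefore glue to a polarised real variation of weight one on $\cX'$, with Hodge bundle $\cF^*$.

On smooth charts, the local system extends across subsets of codimension two. So does the period map, by Riemann's extension theorem and the maximum principle. We obtain a variation on $\cX$ whose Hodge bundle has determinant $K_\cF$. Lemma~\ref{lem:arak}, with $\ell=L\cdot C$, gives \eqref{eq:arak}.

\subsection*{Step 4: End of proof}

Let $N=\det(T/\cF)^*=K_X-K_\cF$. Contraction with the natural map $N\to\Omega^m$ gives a morphism $(T/\cF)\otimes N\to\Omega^{m-1}$.

Choose a projective $m$-manifold $W\to\cX$, generically finite over $Y$ and passing through a general point of $X$. After blowing up, the pull-back of $T/\cF$ modulo torsion is a vector bundle $E$ of rank $m$. Then $E\tw L$ is nef, and the induced morphism $E\otimes N\to\Omega_W^{m-1}$ is generically an isomorphism.

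The map $\Lambda^m(T/\cF)\to N^{-1}$ shows that $\det E=-N-G$ with $G$ effective. Hence
\[
N-\det E-(m+1)L=\bigl(2-(n+1)t\bigr)K_X+(gL-2K_\cF)+G.
\]
On $W$, the first summand is big, the second is nef and the third is effective. This contradicts Lemma~\ref{lem:van}. \qed

\section{Proof of Theorem~\ref{thm:range}}

The listed varieties satisfy the conditions, since $\Omega_{\bP^n}(2)$ is nef. Conversely, assume that $\Omega\tw{-tK_X}$ is nef. For $t\le\frac1n$, apply Theorem~\ref{thm:main}.

For $t>\frac1n$, the determinant shows that $-K_X$ is nef. If $K_X\equiv0$, then $X$ is quasi-Abelian by Fact~\ref{fact:unif}(1). Otherwise $K_X$ is not nef. Then $t=\frac2{n+1}$ by Proposition~\ref{prop:ray}, and Proposition~\ref{prop:Pn} applies. \qed

\begin{rem}[Arbitrary klt singularities]\label{rem:klt}
A projective klt variety $X$ is quasi-Abelian in each of the following cases. Nefness refers here to coherent sheaves.
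\begin{enumerate}
\item The sheaf $(\operatorname{Sym}^a\Omega^1_X\otimes\cO_X(-bK_X))^{**}$ is nef, with $\frac1{n+1}<\frac ba<\frac n{n^2-1}$.
\item The twisted sheaf $\Omega_X^{[1]}\tw{-tK_X}$ is nef, with $\frac1{n+1}<t<\frac2{n+1}$.
\end{enumerate}
For $(a,b)=(n,1)$, the first case is \cite[Thm.~1.3]{GKP21}.

Indeed, every curve on a general test surface $S$ meets $X_{\rm reg}$. So $\Omega\tw{-tK_X}$ is nef on $S$, with $t=b/a$ in (1). For $t\le\frac1n$, Theorem~\ref{thm:main} applies. Let $t>\frac1n$. In (1), apply that theorem to the exterior power $T\tw{(1-(n-1)t)K_X}$. In (2), if $K_X$ were not nef, there would be a rational curve with $0<-K_X\cdot C\le n+1$ \cite{JLR25}. The non-zero pull-back $\Omega_X^{[1]}|_{\bP^1}\to\Omega^1_{\bP^1}$ of \cite{Keb13} would force $t(n+1)\ge2$. So $K_X$ is nef while $-K_X|_S$ is nef, and Fact~\ref{fact:unif}(1) applies.
\end{rem}

\section{Proof of Theorem~\ref{thm:free}}

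\subsection*{Step 1: The equality case on a surface}

We may work with $T$ in place of $\Omega$, and assume that $X$ is maximally quasi-\'etale. On $\Sigma$, let $G_1,\dots,G_k$ be the Harder--Narasimhan quotients of $\cT$, and put $d_i=c_1(G_i)/r_i$. Then
\[
\Delta(\cT)=\sum_i\frac n{r_i}\Delta(G_i)-\sum_{i<j}r_ir_j(d_i-d_j)^2.
\]
The inequality follows from Fact~\ref{fact:Simpson} and the Hodge index theorem. Quasi-Abelian varieties give equality.

Conversely, assume equality. Then all $\Delta(G_i)$ vanish, and $d_i\equiv D_i:=-\frac1nK_X+a_iH$ with rational numbers $a_1>\dots>a_k$. By Fact~\ref{fact:Simpson} and Lemma~\ref{lem:filt}, $X$ has quotient singularities and $T$ is filtered by subbundles, with $G_i\tw{-D_i}$ numerically flat. If $k=1$, apply Theorem~\ref{thm:main}. We assume that $k\ge2$ and derive a contradiction.

\subsection*{Step 2: A foliation by rational curves}

We have $\det G_k^*\subseteq\Omega^{r_k}$ with $r_k<n$. By Bogomolov--Sommese vanishing \cite{GKKP11}, $-D_k$ is not big. As $D_1-D_k$ is ample, $-D_1$ is not pseudo-effective. So $D_1$ is positive on a covering family of curves.

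Comparing slopes on these curves shows that the bracket $\Lambda^2G_1\to T/G_1$ vanishes. Thus $G_1$ is a regular foliation, with algebraic leaves by Fact~\ref{fact:fol}. A general leaf $\Phi$ is compact with trivial normal bundle, so $D_i|_\Phi\equiv0$ for $i\ge2$. This forces $k=2$ and makes $-K_\Phi$ ample.

The bundle $T_\Phi$ is semistable on every curve. If $\dim\Phi\ge2$, this contradicts Proposition~\ref{prop:ray}. So $r_1=1$ and $r_2=n-1\ge2$.

\subsection*{Step 3: End of proof}

By Fact~\ref{fact:flat}, $\bP(G_2)$ has a holomorphic connection over $X_{\rm reg}$. Along $G_1$, it differs from the one induced by Bott's partial connection by a section of $G_1^*\otimes\End_0G_2$. This section vanishes, since the bundle is semistable of negative degree on general leaves.

Locally, we can therefore lift the connection to a connection $\nabla$ on $G_2$ that extends Bott's. The lift is unique up to adding a form $\alpha\in G_2^*$. Its torsion $\nabla_u\bar v-\nabla_v\bar u-\overline{[u,v]}$ is a section of $\Lambda^2G_2^*\otimes G_2$. Adding $\alpha$ changes the trace of the torsion by $(n-2)\alpha$. So exactly one lift has trace-free torsion, and these lifts glue.

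The resulting connection extends to $\cX$ by Hartogs' theorem. Hence $D_2\equiv0$, and $-K_X\equiv D_1-D_2$ is ample. Then $X$ is simply connected \cite{Tky00}, and $G_2$ is trivial by Fact~\ref{fact:flat}. This gives non-zero holomorphic $1$-forms on $\cX$, in contradiction to $H^1(X,\cO_X)=0$. \qed

\end{document}
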